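\documentclass[preprint]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\adag}{{a^\dag}}
\newcommand{\W}{W_{\mathbb{C}}}
\newcommand{\Wt}{\tilde W_{\mathbb{C}}}
\newcommand{\He}{\mathit{He}}

\begin{document}

\begin{frontmatter}
\title{Stirling and Eulerian ordering identities from canonical pairs:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maier's expansions of a power of one single-annihilator boson string
in powers, or twisted powers, of another are given a short proof.  The
string $x^LDx^R$ has a scalar commutator with $x^{1-L-R}$, so the two
form a canonical pair, to which the ordinary Boole identity applies.
Any two canonical pairs whose products differ by a scalar are shown to
satisfy an expansion of the Stirling kind and one of the Eulerian
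kind.  The three parameters of the coefficients are the two
commutators and the difference of the products.  Maier's four
identities of each kind are the four ways of ordering the members of
the pairs.  As an application, a connection with Hermite polynomials
that he left open is supplied.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Let $\W$ be the Weyl--Heisenberg algebra, with generators $\adag,a$
and relation $[a,\adag]=1$.  Writing $x,D$ for the generators and
adjoining all complex powers of~$x$ gives a larger algebra~$\Wt$.  The
prototype of an ordering identity in these algebras is the expansion
of $(\adag a)^n$ in the monomials $\adag^ka^k$, whose coefficients are
the Stirling numbers of the second kind~\cite{Katriel74,Mansour2016}.

Maier~\cite{Maier2024} extended it to any two words with a single
annihilator,
\begin{equation}
\label{eq:words}
  \Omega=x^LDx^R,\quad e=L+R-1;\qquad
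  \Omega'=x^{L'}Dx^{R'},\quad e'=L'+R'-1.
\end{equation}
For arbitrary complex $L,R,L',R'$, he proved that
\begin{align*}
  x^{-ne}\,\Omega^n
  &=\sum_{k=0}^n S_{n,k}(-e,-e';\,R-R')\,x^{-ke'}\Omega'^k,\\
  n!\,(-e')^n\,x^{-ne}\,\Omega^n
  &=\sum_{k=0}^n E_{n,k}(-e,-e';\,R-R')\,
     x^{-ke'}\Omega'^n\,x^{-(n-k)e'},
\end{align*}
where the $S_{n,k}$ are the generalized Stirling numbers of Hsu and
Shiue~\cite{Hsu98} and the $E_{n,k}$ are generalized Eulerian numbers.
Each identity has three companions, with the powers of~$x$ placed
differently, and each of the eight has a version in~$\W$.  These
sixteen identities are the main results of~\cite{Maier2024}
(Theorems 6.4, 6.5, 8.1, and~8.2).  All are proved here, with no added
restriction on the parameters.

The proof rests on a change of generators.  Call $(U,V)$ a
\emph{canonical pair of stride~$\alpha$} if $VU-UV$ is the
scalar~$\alpha$.  If $(U',V')$ is another, of stride~$\beta$, and
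$UV-U'V'$ is a scalar~$r$, then by Boole's identity the definitions of
the coefficients become
\begin{align}
  U^nV^n&=\sum_{k=0}^n S_{n,k}(\alpha,\beta;\,r)\,U'^kV'^k,
  \label{eq:introS}\\
  n!\,\beta^n\,U^nV^n&=\sum_{k=0}^n E_{n,k}(\alpha,\beta;\,r)\,
  U'^kV'^nU'^{\,n-k}.
  \label{eq:introE}
\end{align}
Now $(x^{-e},\Omega)$ and $(x^{-e'},\Omega')$ are such pairs, and the
hypothesis is unaffected when the two members of a pair are
interchanged.  So the companion identities need no separate
derivation.  The only facts needed about~$\Omega$ are the values of
$x^{-e}\Omega$ and~$\Omega x^{-e}$.

\smallskip
For comparison, the derivation in~\cite{Maier2024} starts from a
family of generalized Boole identities for powers of~$\Omega$
(Lemma~3.1 there, traced to Toscano; see
also~\cite{MohammadNoori2011}).  For the Stirling kind, a normal
ordering theorem is proved, inverted, and composed with its inverse at
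other parameter values, by a product rule for Hsu--Shiue matrices.
The companions then come from a further operator identity and changes
of parameters.  For the Eulerian kind, the companions also use
homogeneity and a reflection law for the~$E_{n,k}$, the latter reached
by way of a generating function, a partial differential equation, and
a recurrence.  In the present proof the ordinary Boole identity, proved
in one line, takes the place of the generalized ones.  The normal
ordering theorem, the matrix inversion and product rule, homogeneity,
and the reflection law are not used.  Later treatments of special
cases proceed by Sheffer polynomials~\cite{Maier2025}, or by induction
on a triangular recurrence and passage to the opposite
algebra~\cite[Section~2]{Adiya2026}.

The individual ingredients are not new.  Substituting a number
operator into a polynomial identity is an old
technique~\cite{Mikhailov85,Kim2022}, and it is Maier's too; for the
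first Eulerian identity, his substitution is the one made below.
Nonstandard canonical pairs are familiar from the umbral calculus
(see, e.g.,~\cite{Feinsilver2021}), and the pair $(x^{-e},\Omega)$
reflects the classical change of variable $u=x^{-e}$, under which
$x^{e+1}D=-e\,{\rm d}/{\rm d}u$ when $e\neq0$.  The interchange of two
factors in Section~\ref{sec:eulerian} is a ``balanced commutation'' in
the sense of~\cite{Grinberg2024}.  The contribution here is the
formulation (\ref{eq:introS}),(\ref{eq:introE}) for two pairs, and the
use of its symmetry to obtain all of the identities at once.

Sections \ref{sec:notation}--\ref{sec:numbers} contain the notation,
Boole's identity, and the definitions of the coefficients.  The
expansions of the two kinds are proved in Sections \ref{sec:stirling}
and~\ref{sec:eulerian}.  The former ends with the application to
Hermite polynomials, on which nothing else depends.

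\section{Notation and conventions}
\label{sec:notation}

The notation follows~\cite{Maier2024}.  Throughout,
$n\in\mathbb{N}=\{0,1,2,\dots\}$ is arbitrary, and the falling
factorial of stride $\alpha\in\mathbb{C}$ is
\[
  (y)^{\underline n,\alpha}=y(y-\alpha)\cdots\bigl(y-(n-1)\alpha\bigr).
\]
Empty products, including~$0^0$, equal~$1$.  Algebras are associative
and unital over~$\mathbb{C}$, and scalars are identified with
multiples of the unit.  The symbols $\Omega,\Omega',e,e'$ are as
in~(\ref{eq:words}).

\section{Canonical pairs and the Weyl--Heisenberg algebra}
\label{sec:algebra}

If $(U,V)$ is a canonical pair of stride~$\alpha$ in some algebra,
i.e., $VU=UV+\alpha$, then its \emph{reversal} $(V,U)$ is one of
stride~$-\alpha$.  Stride zero is permitted.  For the pair $(x,D)$,
the following is due to Boole (see~\cite{Mansour2016}).

\begin{lemma}
\label{lem:boole}
A canonical pair of stride $\alpha$ satisfies
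$U^nV^n=(UV)^{\underline n,\alpha}$.
\end{lemma}
\begin{proof}
Let $N=UV$.  Then $UN=U(VU-\alpha)=(N-\alpha)U$.  The case $n=0$ is
trivial, and by induction,
\[
  U^{n+1}V^{n+1}=U\,(N)^{\underline n,\alpha}\,V
  =(N-\alpha)^{\underline n,\alpha}\,UV
  =(N)^{\underline{n+1},\alpha}.\qedhere
\]
\end{proof}

The algebra $\Wt$ has generators $D$ and $x^c$, $c\in\mathbb{C}$, and
relations $x^0=1$, $x^cx^d=x^{c+d}$, $[D,x^c]=cx^{c-1}$.  Hence
$x^{1-c}Dx^c=xD+c$, and taking $c=R$ and $c=1-L$ gives
\begin{equation}
\label{eq:key}
  x^{-e}\,\Omega=xD+R,\qquad \Omega\,x^{-e}=xD+1-L.
\end{equation}
Thus $(x^{-e},\Omega)$ is a canonical pair of stride $1-L-R=-e$, and
likewise with primes.  Each of the two pairs may be reversed or not,
and by~(\ref{eq:key}), $r=UV-U'V'$ is a scalar in all four cases.  With
$\alpha,\beta$ denoting the strides, the cases are
\begin{equation}
\label{eq:table}
\begin{array}{c@{\qquad}c@{\qquad}c@{\qquad}l}
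  & (U,V) & (U',V') & (\alpha,\beta;\,r)\\[2pt]
  \hline
  \rule{0pt}{13pt}
  \text{(a)} & (x^{-e},\Omega) & (x^{-e'},\Omega') & (-e,-e';\,R-R')\\[2pt]
  \text{(b)} & (x^{-e},\Omega) & (\Omega',x^{-e'}) & (-e,e';\,R+L'-1)\\[2pt]
  \text{(c)} & (\Omega,x^{-e}) & (x^{-e'},\Omega') & (e,-e';\,1-L-R')\\[2pt]
  \text{(d)} & (\Omega,x^{-e}) & (\Omega',x^{-e'}) & (e,e';\,L'-L).
\end{array}
\end{equation}

An identity in $\Wt$ in which every exponent lies in~$\mathbb{N}$ also
holds in~$\W$, because the homomorphism $\adag\mapsto x$, $a\mapsto D$
is injective.  To see this standard fact, write a nonzero element
of~$\W$ as $\sum_{j\ge m}f_j(\adag)\,a^j$, with polynomials $f_j$ and
$f_m\neq0$.  In the usual action of $\Wt$ on linear combinations of
powers of~$x$, its image sends $x^m$ to $m!\,f_m(x)\neq0$.

\section{Generalized Stirling and Eulerian numbers}
\label{sec:numbers}

For $\alpha,\beta,r\in\mathbb{C}$, the coefficients are defined
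\cite{Hsu98,Maier2024} by the polynomial identities
\begin{subequations}
\begin{align}
  (y+r)^{\underline n,\alpha}
  &=\sum_{k=0}^n S_{n,k}(\alpha,\beta;\,r)\,(y)^{\underline k,\beta},
  \label{eq:Sdef}\\
  (\beta t+r)^{\underline n,\alpha}
  &=\sum_{k=0}^n E_{n,k}(\alpha,\beta;\,r)\binom{t+n-k}{n}.
  \label{eq:Edef}
\end{align}
\end{subequations}
Both are expansions in a basis of the polynomials of degree at
most~$n$, by triangularity: $(y)^{\underline k,\beta}$ is monic of
degree~$k$, and $\binom{t+n-k}{n}$ vanishes at $t=0,\dots,k-1$ and
equals~$1$ at $t=k$.  A rescaled form of~(\ref{eq:Edef}) is
\begin{equation}
\label{eq:Escaled}
  n!\,\beta^n\,(y+r)^{\underline n,\alpha}
  =\sum_{k=0}^n E_{n,k}(\alpha,\beta;\,r)\,
  \bigl(y+(n-k)\beta\bigr)^{\underline n,\beta}.
\end{equation}
If $\beta\neq0$, it follows on putting $t=y/\beta$.  If $\beta=0$, it
follows from $\sum_kE_{n,k}=n!\,\beta^n$, which is obtained by
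comparing the coefficients of $t^n$ in~(\ref{eq:Edef}).  No other
property of these numbers will be needed.

\section{Ordering identities (Stirling kind)}
\label{sec:stirling}

\begin{theorem}
\label{thm:S}
In any algebra, let $(U,V)$ and $(U',V')$ be canonical pairs of
strides $\alpha$ and~$\beta$, with $UV-U'V'=r\in\mathbb{C}$.  Then
\[
  U^nV^n=\sum_{k=0}^n S_{n,k}(\alpha,\beta;\,r)\,U'^kV'^k.
\]
\end{theorem}
\begin{proof}
Put $y=U'V'$ in~(\ref{eq:Sdef}), so that $y+r=UV$, and apply
Lemma~\ref{lem:boole} to each side.
\end{proof}

When $L,R,L',R'\in\mathbb{N}$, the \emph{$(E_L,E_R)$-padding} of one of
the identities below will mean the result of replacing each term
$x^{-p}\omega^mx^{-q}$, where $\omega$ is $\Omega$ or~$\Omega'$, by
$\adag^{\,nE_L-p}\,\omega^m\,\adag^{\,nE_R-q}$, with $\omega$ now read
as a word in $\adag,a$.  An absent outer factor counts as~$x^0$.

\begin{corollary}[{\cite[Theorems 6.4 and 6.5]{Maier2024}}]
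\label{cor:S}
For all $L,R,L',R'\in\mathbb{C}$, the following hold in~$\Wt$:
\begin{subequations}
\label{eq:S}
\begin{align}
  x^{-ne}\,\Omega^n
  &=\sum_{k=0}^n S_{n,k}(-e,-e';\,R-R')\,x^{-ke'}\Omega'^k,
  \label{eq:Sa}\\
  x^{-ne}\,\Omega^n
  &=\sum_{k=0}^n S_{n,k}(-e,e';\,R+L'-1)\,\Omega'^kx^{-ke'},
  \label{eq:Sb}\\
  \Omega^nx^{-ne}
  &=\sum_{k=0}^n S_{n,k}(e,-e';\,1-L-R')\,x^{-ke'}\Omega'^k,
  \label{eq:Sc}\\
  \Omega^nx^{-ne}
  &=\sum_{k=0}^n S_{n,k}(e,e';\,L'-L)\,\Omega'^kx^{-ke'}.
  \label{eq:Sd}
\end{align}
\end{subequations}
If $L,R,L',R'\in\mathbb{N}$, their paddings hold in~$\W$, with
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
  & E_L & E_R\\
  \hline
  \eqref{eq:Sa} & \max(e,e',0) & 0\\
  \eqref{eq:Sb} & \max(e,0) & \max(e',0)\\
  \eqref{eq:Sc} & \max(e',0) & \max(e,0)\\
  \eqref{eq:Sd} & 0 & \max(e,e',0).
\end{array}
\]
\end{corollary}
\begin{proof}
The identities (\ref{eq:S}) are Theorem~\ref{thm:S} for the four rows
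of~(\ref{eq:table}).  Multiply each by $x^{nE_L}$ on the left and
$x^{nE_R}$ on the right.  With $E$ standing for $E_L$ or~$E_R$, every
outer exponent becomes either $nE$ or
\begin{equation}
\label{eq:exponents}
  nE-j\varepsilon=(n-j)E+j(E-\varepsilon),
\end{equation}
where $0\le j\le n$, $\varepsilon\in\{e,e'\}$, and
$E\ge\max(\varepsilon,0)$.  If $L,R,L',R'\in\mathbb{N}$, all exponents
therefore lie in~$\mathbb{N}$, and the identities hold in~$\W$.
\end{proof}

Here is an application.  Section~6 of~\cite{Maier2024} ends with the
padded cases $(L,R;L',R')=(1,2;0,2)$, $(2,1;1,1)$, $(3,0;2,0)$
of~(\ref{eq:Sb}), each with coefficients $S_{n,k}(-2,1;1)$.  It is
left open there whether they are related to the identity
\begin{equation}
\label{eq:hermite}
  \He_{2n}(z)=\sum_{k=0}^n(-1)^{n-k}S_{n,k}(-2,1;\,1)\,z^k\He_k(z),
\end{equation}
in which the Hermite polynomials are given by
$\He_k\,g=(-D_z)^kg$, with $g(z)={\rm e}^{-z^2/2}$.

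The pairs reveal the relation.  The three cases are conjugate to each
other by powers of~$x$, so consider the last.  In the variable
$t=1/x$, its pairs are $(U,V)=(t^2,-t^{-1}D_t)$ and
$(U',V')=(-D_t,t)$.  The Gaussian $g(t)$ is fixed by~$V$, so applying
(\ref{eq:Sb}) to it gives
\[
  t^{2n}g(t)=\sum_{k=0}^nS_{n,k}(-2,1;\,1)\,(-D_t)^k\bigl[t^kg(t)\bigr]
\]
for $t\neq0$, and by continuity for all real~$t$.  The Fourier
transform with kernel $(2\pi)^{-1/2}{\rm e}^{{\rm i}zt}$ fixes~$g$, and
converts $t$ to $-{\rm i}D_z$ and $-D_t$ to~${\rm i}z$.  It yields
\[
  (-1)^nD_z^{2n}g=\sum_{k=0}^nS_{n,k}(-2,1;\,1)\,z^kD_z^kg,
\]
which is~(\ref{eq:hermite}).  So the Hermite identity is the Fourier
transform of the operator identity, applied to a Gaussian in~$1/x$.

\section{Ordering identities (Eulerian kind)}
\label{sec:eulerian}

\begin{theorem}
\label{thm:E}
Under the hypotheses of Theorem~\ref{thm:S},
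\begin{subequations}
\begin{align}
  n!\,\beta^n\,U^nV^n
  &=\sum_{k=0}^nE_{n,k}(\alpha,\beta;\,r)\,U'^kV'^nU'^{\,n-k}
  \label{eq:E1}\\
  &=\sum_{k=0}^nE_{n,k}(\alpha,\beta;\,r)\,V'^{\,n-k}U'^nV'^k.
  \label{eq:E2}
\end{align}
\end{subequations}
\end{theorem}
\begin{proof}
Put $y=U'V'$ in~(\ref{eq:Escaled}).  By Lemma~\ref{lem:boole}, the
left side becomes $n!\,\beta^nU^nV^n$.  The same lemma, for $(U',V')$
and for its reversal, gives
\begin{align*}
  U'^kV'^k&=y(y-\beta)\cdots\bigl(y-(k-1)\beta\bigr),\\
  V'^{\,n-k}U'^{\,n-k}&=(y+\beta)(y+2\beta)\cdots\bigl(y+(n-k)\beta\bigr).
\end{align*}
The product of these two elements, in either order, is the factorial
on the right side of~(\ref{eq:Escaled}).  One order
gives~(\ref{eq:E1}), and the other gives~(\ref{eq:E2}).
\end{proof}

\begin{corollary}[{\cite[Theorems 8.1 and 8.2]{Maier2024}}]
\label{cor:E}
For all $L,R,L',R'\in\mathbb{C}$, the following hold in~$\Wt$:
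\begin{subequations}
\begin{align}
  n!\,(-e')^nx^{-ne}\,\Omega^n
  &=\sum_{k=0}^nE_{n,k}(-e,-e';\,R-R')\,
    x^{-ke'}\Omega'^nx^{-(n-k)e'},
  \label{eq:Ea}\\
  n!\,(e')^nx^{-ne}\,\Omega^n
  &=\sum_{k=0}^nE_{n,k}(-e,e';\,R+L'-1)\,
    x^{-(n-k)e'}\Omega'^nx^{-ke'},
  \label{eq:Eb}\\
  n!\,(-e')^n\,\Omega^nx^{-ne}
  &=\sum_{k=0}^nE_{n,k}(e,-e';\,1-L-R')\,
    x^{-ke'}\Omega'^nx^{-(n-k)e'},
  \label{eq:Ec}\\
  n!\,(e')^n\,\Omega^nx^{-ne}
  &=\sum_{k=0}^nE_{n,k}(e,e';\,L'-L)\,
    x^{-(n-k)e'}\Omega'^nx^{-ke'}.
  \label{eq:Ed}
\end{align}
\end{subequations}
If $L,R,L',R'\in\mathbb{N}$, their paddings hold in~$\W$, with
\[
\begin{array}{c@{\qquad}c@{\qquad}c}
  & E_L & E_R\\
  \hline
  \eqref{eq:Ea},\eqref{eq:Eb} & \max(e,e',0) & \max(e',0)\\
  \eqref{eq:Ec},\eqref{eq:Ed} & \max(e',0) & \max(e,e',0).
\end{array}
\]
\end{corollary}
\begin{proof}
Apply (\ref{eq:E1}) to rows (a),(c) of~(\ref{eq:table}), and
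(\ref{eq:E2}) to rows (b),(d).  After multiplication by $x^{nE_L}$ on
the left and $x^{nE_R}$ on the right, every outer exponent is again
$nE$ or of the form~(\ref{eq:exponents}) with
$E\ge\max(\varepsilon,0)$.  So for $L,R,L',R'\in\mathbb{N}$, the
paddings hold in~$\W$.
\end{proof}

The classical expansions come from the simplest choice of pairs,
$(U,V)=(1,\adag a)$ and $(U',V')=(\adag,a)$, for which
$(\alpha,\beta;r)=(0,1;0)$.  Theorem~\ref{thm:S} is then the normal
ordering of $(\adag a)^n$, and Theorem~\ref{thm:E} reads
\[
  n!\,(\adag a)^n=\sum_{k=0}^nA_{n,k}\,\adag^ka^n\adag^{\,n-k}
  =\sum_{k=0}^nA_{n,k}\,a^{n-k}\adag^na^k,
\]
where the $A_{n,k}=E_{n,k}(0,1;0)$ are the ordinary Eulerian numbers.

\end{document}
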